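\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\title[A Criterion for Combinatorial Rigidity]{A Criterion for the Combinatorial Rigidity of Polynomials with Attracting Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}{Example}[section]

\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\lam{\lambda_{\mathbb{Q}}}
\def\N{\mathcal{N}}
\def\K{\mathcal{K}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\f{\mathbf{f}}
\def\g{\mathbf{g}}
\def\comb{\mathbf{Comb}}
\def\qc{\mathbf{QC}}

\begin{document}

\begin{abstract}
Let $f$ be a polynomial with connected Julia set and no indifferent cycle. Call $f$ simple if each attracting cycle attracts exactly one critical point and each critical point on the boundary of a bounded Fatou component has a finite orbit. We prove that $f$ is combinatorially rigid if and only if it is simple and its core, a canonical renormalization with only repelling cycles, is combinatorially rigid. If $f$ is not simple, its combinatorial class contains continuum many topological types. It follows that a finitely renormalizable $f$ is combinatorially rigid exactly when it is simple. For maps with an attracting cycle, the same statement without the assumption on renormalization is equivalent to MLC in degree $3$ and is false in every higher degree.
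\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}
Let $\mathcal C_d$ be the set of monic centered polynomials of degree $d\ge2$ with connected Julia set, and let $\N_d\subset\mathcal C_d$ consist of the maps without indifferent cycles. For $f\in\mathcal C_d$, write $\varphi_f:\C\setminus K(f)\to\C\setminus\overline\D$ for the B\"ottcher map tangent to the identity at $\infty$, and $R_f(\theta)$ for the external ray of angle $\theta$. When $\theta$ is rational, this ray lands at a point $x_f(\theta)$. The following notions are due to McMullen \cite{Mc95}.

\begin{defi}[combinatorial rigidity]
The \emph{rational lamination} $\lam(f)$ is the relation $x_f(\theta)=x_f(\theta')$ on $\mathbb Q/\mathbb Z$. For $f\in\N_d$, let $\comb(f)$ be the set of $g\in\N_d$ with $\lam(g)=\lam(f)$. Let $\qc(f)\subset\comb(f)$ be the set of $g$ for which $\varphi_g^{-1}\circ\varphi_f$ extends to a quasiconformal homeomorphism of $\C$. The map $f$ is \emph{combinatorially rigid} if $\comb(f)=\qc(f)$.
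\end{defi}

McMullen conjectured that every $f\in\N_d$ is combinatorially rigid. In degree $2$ this is equivalent to the local connectivity of the Mandelbrot set (MLC), see \cite{Mc95,Sch}. For finitely renormalizable maps with only repelling cycles, it was proved by Yoccoz in degree $2$ \cite{Hub}, by Avila--Kahn--Lyubich--Shen in the unicritical family \cite{AKLS}, and by Kozlovski--van Strien in general \cite{KvS}. The last work also allows attracting cycles, provided that a compatible conjugacy between the Fatou sets is given. The conjecture fails for certain infinitely renormalizable cubic polynomials with only repelling cycles, found by Henriksen \cite{Hen} and by Inou and Yimin Wang \cite{IW}.

Attracting cycles are a second source of counterexamples. Yueyang Wang \cite{W1} proved that $f\in\N_d$ is not combinatorially rigid when one cycle attracts at least two critical points, and that the converse holds for hyperbolic maps; see also \cite{W2} for cubic polynomials. This leaves open the non-hyperbolic maps whose attracting cycles attract one critical point each.

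\subsection{Main Results}
We give a necessary and sufficient condition which holds on all of $\N_d$. Critical points are always counted with multiplicity.

\begin{defi}[simple polynomial]
A map $f\in\N_d$ is \emph{simple} if
\begin{itemize}
\item[(S1)] every attracting cycle attracts exactly one critical point;
\item[(S2)] every critical point on the boundary of a bounded Fatou component has a finite orbit.
\end{itemize}
\end{defi}

Condition (S2) appears in Kiwi's comparison of rational and real laminations \cite{Ki01,Ki04}.

For each bounded Fatou component $B$, the set $K(f)\setminus B$ is a disjoint union of continua, the \emph{limbs}, one attached at each point of $\partial B$. Put two points of $J(f)$ in the same class if they lie in the same limb of every $B$. Call a class critical if it contains a critical point, and keep the critical classes whose orbit contains a periodic critical class. The first return maps between these classes are polynomial-like. Straightening them gives a finite system of polynomials with only repelling cycles, which we call the \emph{core} of $f$. The details are in Subsection \ref{ss:core}. An empty core is regarded as combinatorially rigid.

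\begin{thm}[main result]\label{main}
For $d\ge2$, a polynomial $f\in\N_d$ is combinatorially rigid if and only if it is simple and its core is combinatorially rigid.
\end{thm}

The next theorem contains the main theorem of \cite{W1}, with a weaker hypothesis and a stronger conclusion. Our proof does not use that theorem.

\begin{thm}[non-simple case]\label{nonsimple}
If $f\in\N_d$ is not simple, then $\comb(f)$ contains continuum many maps, no two of which are topologically conjugate on their Julia sets.
\end{thm}

A \emph{small Julia set} is the connected filled Julia set of a polynomial-like restriction, of degree at least $2$, of an iterate of $f$. We call $f$ \emph{finitely renormalizable} if the small Julia sets contained in $J(f)$ have bounded periods. Hyperbolic maps are the simplest examples.

\begin{cor}[finitely renormalizable case]\label{finite}
A finitely renormalizable $f\in\N_d$ is combinatorially rigid if and only if it is simple.
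\end{cor}

One would like simplicity alone to decide the question for every map with an attracting cycle. The next result shows to what extent this is possible.

\begin{cor}[the role of the core]\label{sharp}
Consider the statement that every simple $f\in\N_d$ with an attracting cycle is combinatorially rigid. For $d=3$ it is equivalent to MLC. For every $d\ge4$ it is false.
\end{cor}

We do not decide which infinitely renormalizable cores are rigid. That problem contains MLC and involves no attracting cycle.

\begin{exam}
Let $f\in\N_3$ have a cycle $O$ which attracts the critical point $c_1$, and let $c_2$ be the other critical point. If $c_2$ is attracted to $O$, or has an infinite orbit and lies on the boundary of a bounded Fatou component, then $f$ is not rigid. Otherwise $f$ is rigid, unless its core is an infinitely renormalizable quadratic polynomial which is itself not rigid.
\end{exam}

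\subsection{Idea of the proof and structure of the paper}
Section \ref{s:pre} collects known tools. Section \ref{s:puz} introduces puzzles and the core, and shows that simplicity depends only on the rational lamination.

Section \ref{s:lim} gives a way to produce new members of $\comb(f)$. We change $f$ topologically inside deep puzzle pieces, apply Thurston's theorem, and pass to a limit. Limits of postcritically finite maps were used in a similar spirit by Kiwi \cite{Ki01}. Indifferent cycles are excluded in the limit because the puzzles can be built from rays of arbitrarily large period.

In Section \ref{s:non} we first push a critical point from the boundary of a basin into the basin. Then, as in \cite{W1}, we push a critical point out by stretching. We use the whole half-plane of wringing parameters \cite{BH}, so that the theorems of Fatou and of F. and M. Riesz apply. For escaping critical points, Fatou's theorem was used in this way by Dujardin--Favre \cite{DF}.

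Section \ref{s:rig} proves sufficiency in Theorem \ref{main}. It reduces the problem to the rigidity of complex box mappings, following the method of \cite{KSS,KvS,DS}.

Section \ref{s:flex} proves that a non-rigid core makes $f$ non-rigid. The tuning theorems of \cite{SW,YW} assume primitivity, whereas a core may touch the attracting basins. We use instead a maximum principle, suggested by the description of the Shilov boundary of $\mathcal C_d$ in \cite{DF}. It provides a second core which is a limit of hyperbolic systems, and Section \ref{s:lim} inserts it into $f$. The corollaries are proved in Section \ref{s:app}.

\section{Preliminary}\label{s:pre}

\subsection{Notations}
Fatou components are understood to be bounded, and $\tau(\theta)=d\theta$. The \emph{ray period} of a landing point of rational rays is the common eventual period of these rays. Only finitely many cycles have ray period below a given bound. Such a landing point is critical exactly when $\tau$ is not injective on its angles, so this can be read from $\lam$.

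We say that $f\in\N_d$ is \emph{centralized} if each Fatou component contains exactly one point whose orbit lands on an attracting cycle, and no other point of the component is critical. That point is the \emph{center}, and the component is foliated by internal rays.

A \emph{system} $P$ consists of a finite set $T$, a map $\sigma:T\to T$, and monic centered polynomials $P_v$ of degrees $d_v\ge2$. It acts on $T\times\C$ by $(v,z)\mapsto(\sigma(v),P_v(z))$, see \cite{IK}. B\"ottcher maps, rays, $\lam$, $\comb$ and $\qc$ are defined plane by plane, with $T,\sigma,d_v$ fixed. The return map to a periodic plane is an ordinary polynomial, and the other planes are reached by pulling back. Hence the facts below about rays hold for systems too. A system is \emph{repelling} if its Julia sets are connected and all its cycles are repelling.

\subsection{External rays and limbs}

\begin{lem}[stability of rays]\label{stable}
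Let $g_n\to g$, all with connected Julia sets.
\begin{enumerate}
\item If $x_g(\theta)$ is eventually repelling, then $\overline{R_{g_n}(\theta)}\to\overline{R_g(\theta)}$ uniformly as curves on the sphere.
\item If the orbits of two such points $x_g(\theta),x_g(\theta')$ contain no critical point, then for large $n$ we have $(\theta,\theta')\in\lam(g_n)$ if and only if $(\theta,\theta')\in\lam(g)$.
\item Let $b_n\to b$ be superattracting points of period $p$, at which $g_n^p$ has local degree $\delta$. Suppose that the inverse B\"ottcher maps $\Psi_n$ are univalent on discs of radii tending to $1$. Then a subsequence converges to an inverse B\"ottcher map $\Psi$ of $g$, which maps $\D$ onto the Fatou component of $b$. If a periodic internal ray of $g$ lands at a repelling point, then the corresponding ray of $g_n$, continued by pulling back, lands at the continuation of that point and converges uniformly.
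\end{enumerate}
\end{lem}

\begin{proof}
The statements about landing are classical \cite{DH84,GM}. In (3), write $g_n^p(b_n+z)=b_n+a_nz^\delta+\cdots$. Then $a_n\Psi_n'(0)^{\delta-1}=1$ and $a_n$ is bounded, so any limit $\Psi$ of the bounded sequence $\Psi_n$ is univalent. The function $\lim_j\delta^{-j}\log|g^{pj}-b|$ is negative on the component of $b$ and equals $\log|w|$ at $\Psi(w)$. Hence $\Psi$ is proper, and so onto.
\end{proof}

\begin{lem}[counting cycles]\label{count}
If $g$ has connected Julia set and no parabolic cycle, the number of non-repelling fixed points of $g^k$ depends only on $k$ and $\lam(g)$.
\end{lem}

\begin{proof}
There are $d^k$ distinct fixed points. The repelling ones correspond bijectively to the $\tau^k$-invariant classes of periodic angles.
\end{proof}

\begin{thm}[Roesch--Yin \cite{RY}]\label{ry}
Let $f\in\mathcal C_d$ and let $B$ be a component of an attracting basin. Then $B$ is a Jordan domain, and $K(f)\setminus B$ is a disjoint union of continua $L_x$, $x\in\partial B$, with $L_x\cap\overline B=\{x\}$. If $L_x=\{x\}$, exactly one external ray lands at $x$. Otherwise two rays landing at $x$ separate $L_x\setminus\{x\}$ from $B$. In the latter case, if $B$ has period $p$, some limb $L_{f^{np}(x)}$ with $n\ge0$ contains a critical point of $f^p$.
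\end{thm}

In particular, all but finitely many periodic points on $\partial B$ have trivial limbs. Also, \emph{if $f$ satisfies {\rm(S2)}, every non-trivial limb has a preperiodic root}. Indeed, a root with infinite orbit would never meet a critical point. Two rays would then land at each of its iterates, and infinitely many limbs of one periodic component would contain critical points of $f^p$.

\subsection{Polynomial-like maps}
A \emph{polynomial-like system} $\f$ is a family of proper maps $U_v\to V_{\sigma(v)}$ of degrees $d_v$, where $U_v\Subset V_v$ are discs. It is hybrid equivalent to a system \cite{DH85,IK}. Suppose that $\f_n\to\f$, all with connected filled Julia sets. Then the straightening maps can be chosen uniformly quasiconformal on a fixed neighborhood of $K(\f)$. A subsequence converges to a quasiconformal conjugacy between $\f$ and a limit of the straightened systems \cite[Chapter II]{DH85}.

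\begin{lem}[comparison and gluing]\label{glue}
Let $P,Q$ be systems with connected Julia sets. Let $E$ be a continuous map from the complement of $K(P)$ in a neighborhood of $K(P)$ to the complement of $K(Q)$, preserving each plane.
\begin{enumerate}
\item Suppose that $E\circ P=Q\circ E$ and that $E$ has degree one on each annulus. After $Q$ is conjugated by rotations of the planes, $E$ lies at bounded hyperbolic distance from $\varphi_Q^{-1}\circ\varphi_P$ near $K(P)$.
\item Suppose that $E$ is quasiconformal and lies at bounded hyperbolic distance from a quasiconformal map $\xi$, defined near $K(P)$, with $\xi(K(P))=K(Q)$. Then $E$, extended by $\xi$ on $K(P)$, is quasiconformal.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In logarithmic B\"ottcher coordinates, $E$ commutes with translation by $2\pi i$, and $E_{\sigma(v)}(d_vu)=d_vE_v(u)+2\pi ik_v$ for some integers $k_v$. Adding suitable imaginary constants to the $E_v$ removes the $k_v$. The hyperbolic distance from $u$ to $E_v(u)$ in the right half-plane is then invariant under the dynamics. It is bounded because every orbit passes through a fixed compact annulus.

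(2) The extension is a homeomorphism, so Rickman's lemma \cite[Lemma 2]{DH85} applies.
\end{proof}

\subsection{Topological polynomials}
A \emph{topological polynomial} is an orientation-preserving branched covering of $\C$ of finite degree. The following surgery is standard, see \cite{Mc88} and \cite[Lemma 3.1]{W1}.

\begin{lem}[surgery in the basins]\label{surgery}
\
\begin{enumerate}
\item Let $F$ be a topological polynomial which is holomorphic near some superattracting cycles. One can change $F$ on a compact subset of their basins so that all attracted critical points have finite orbits. The basins and the degrees on their components are unchanged, and the new map is holomorphic near its superattracting cycles.
\item For $f\in\N_d$, the class $\qc(f)$ contains a centralized map.
\item If $f\in\N_d$ violates {\rm(S1)}, then $\qc(f)$ contains a map whose attracting cycles are superattracting and which has an attracted critical point with infinite orbit.
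\end{enumerate}
\end{lem}

\begin{proof}
Take the finitely many basin components $B$ visited by critical orbits, and choose points $u_B\in B$. Pull back small trapping discs far enough. This gives Jordan domains $D_B\Subset B$ which contain $u_B$ and all critical points in $B$, with $u_{F(B)}\in F(D_B)\Subset D_{F(B)}$. Replace $F:D_B\to F(D_B)$ by the cone over its boundary values, adjusted to be $z\mapsto z^{\delta_B}$ in conformal coordinates near $u_B$ and $u_{F(B)}$. On periodic components use concentric cones, so that all orbits in these discs converge to the marked cycles. This proves (1).

For $F=f$ the same construction applies to all attracting cycles and can be made quasiregular. Each orbit passes a bounded number of times through the non-holomorphic part. The Measurable Riemann Mapping Theorem gives (2).

For (3), first replace one local model $z^\delta$, $\delta\ge2$, by $z^{\delta-1}(z-\varepsilon)$ with $\varepsilon\neq0$ small. Since (S1) fails, it can be chosen so that every marked cycle stays critical. The new critical point converges to a marked cycle without landing on it.
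\end{proof}

A \emph{Levy disc} of a postcritically finite $F$ is a Jordan domain $D$, with at least two postcritical points inside and none on $\partial D$, which is isotopic relative to the postcritical set to a domain mapped homeomorphically onto $D$ by an iterate of $F$. The next statement combines Thurston's theorem \cite{DH93}, Levy's criterion \cite{BFH}, and the Rees--Shishikura theorem in the form of \cite{CPT}.

\begin{thm}[realization and semiconjugacy]\label{thurston}
Let $F$ be a postcritically finite topological polynomial without Levy discs, holomorphic near $\infty$ and near its critical cycles. Then $F$ is Thurston equivalent to a polynomial $g$. There is a uniform limit $\psi$ of orientation-preserving homeomorphisms of the sphere such that $\psi\circ F=g\circ\psi$. The map $\psi$ is conformal near $\infty$ and near the critical cycles. Each set $\psi^{-1}(w)$ is connected, and it is a point when $w\notin J(g)$.
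\end{thm}

\section{Puzzles and the Core}\label{s:puz}

\subsection{Puzzles of large period}
Let $f$ be a centralized polynomial or a repelling system. Take $N$ so large that every repelling cycle of ray period greater than $N$ has two properties. It is missed by the critical orbits. If it meets the boundary of a periodic Fatou component, it does so in at least two points, all with trivial limbs. Such a cycle is \emph{$N$-admissible} if it is of one of the following mutually exclusive types.
\begin{itemize}
\item[(I)] It lies on the boundaries of periodic Fatou components.
\item[(II)] At least two external rays land at each of its points.
\end{itemize}
An \emph{$N$-puzzle} is given by a finite union $Z$ of $N$-admissible cycles which includes a cycle of type I for each attracting cycle.

A \emph{leg} is a closed external ray landing in $Z$, prolonged in type I by the closed internal ray with the same landing point. Lifts of legs are also called legs. Let $\Gamma_0$ be the union of the periodic legs and put $\Gamma_m=f^{-m}(\Gamma_0)$. The points of $\bigcup_m f^{-m}(Z)$ are the \emph{vertices}. The components of $\Gamma_m$ are \emph{stars}. Each consists of at least two legs, joined at a vertex of type II or at the center of a Fatou component.

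Let $X_0$ be the union of $\Gamma_0$, the set $\{|\varphi_f|\ge2\}$, and closed B\"ottcher discs about the attracting periodic points whose union is mapped into its interior. Put $X_m=f^{-m}(X_0)$. The components of the complement of $X_m$ are the \emph{pieces} of depth $m$. They are Jordan domains, and any two of them in one plane are separated by a star. We write $Y_m(z)$ for the piece containing $z$.

A \emph{nest} is a decreasing sequence $(Y_m)$ of pieces, one of each depth. Its \emph{fiber} is the continuum $\bigcap\overline{Y_m}\subset J(f)$. The nest is \emph{$q$-periodic} if $f^q(Y_{m+q})=Y_m$ for all $m$. Its \emph{degree} is then the eventual degree of these maps.

\begin{fact}[periodic fibers]\label{periodic}
The fiber of a $q$-periodic nest of degree $1$ is a point. If the degree is $\delta\ge2$, the fiber is the filled Julia set of a polynomial-like restriction of $f^q$ of degree $\delta$ with only repelling cycles.
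\end{fact}

\begin{proof}
The vertices are eventually repelling and not precritical. So the thickening procedure \cite{Mil} turns $f^q:Y_{m+q}\to Y_m$, for large $m$, into a polynomial-like map of the same degree whose domain avoids the attracting cycles. The fiber is compact and completely invariant under this map, so it is the filled Julia set.
\end{proof}

\begin{lem}[removing short periods]\label{short}
For every $q$ and every large $N$, there is an $N$-puzzle in which all $q$-periodic nests have degree $1$.
\end{lem}

\begin{proof}
For large $N$, no fixed point of $f^q$ is a vertex. By Fact \ref{periodic}, each $q$-periodic nest is then the nest of a fixed point $x\in J(f)$ of $f^q$. Its degree $\delta(x)$ cannot increase when $Z$ is enlarged. Choose $Z$ to minimize $\sum_x\delta(x)$, and suppose that $\delta=\delta(x)\ge2$ for some $x$. Let $K$ be the fiber of $x$ and $P$ its straightening.

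Put $k=N!$. The map $P^k$ has $\delta^k$ fixed points but only $\delta^k-1$ fixed rays. Hence $f^{qk}$ has a fixed point $y\in K$ at which it fixes no access from $\C\setminus K$. An external ray of $f$ landing at $y$ and its image under $f^{qk}$ lie in different accesses, so together they separate $K$. Their period does not divide $qk$, so the cycle of $y$ is $N$-admissible.

Add this cycle to $Z$. The new fiber of $x$ is a proper closed subset of $K$. It cannot be completely invariant under $f^q|_K$, so its degree is less than $\delta$. This contradicts minimality.
\end{proof}

The following consequence is a version of a theorem of Kiwi \cite{Ki04}.

\begin{cor}[separation]\label{separate}
Let $f$ belong to $\N_d$ or be a repelling system. Two distinct preperiodic points of $J(f)$ in one plane either lie in different limbs of a Fatou component, or are separated by pairs of rays with a common landing point of arbitrarily large ray period.
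\end{cor}

\begin{proof}
By Lemma \ref{surgery} we may assume that $f$ is centralized. For every large $N$, Lemma \ref{short} gives an $N$-puzzle in which the fiber of the first point is trivial. Some star then separates the two points.
\end{proof}

\subsection{The core}\label{ss:core}
Let $f$ be a centralized polynomial. A puzzle is \emph{regular} if every fiber containing a vertex is a point. There are finitely many nests at a periodic vertex, and they are periodic. So by Fact \ref{periodic}, regularity means that these nests have degree $1$. In a regular puzzle, distinct fibers are disjoint. Moreover, if $y\in J(f)$ lies in a piece $Y$, all sufficiently deep closed pieces containing $y$ lie in $Y$.

A \emph{basin puzzle} is one with cycles of type I only. Its vertices are dense in the boundary of each Fatou component and have trivial limbs. Hence it is regular, and its fibers are the classes described in the introduction.

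Fix a regular puzzle. Let $K_v$, $v\in T$, be the critical fibers whose orbit contains a periodic critical fiber. Put $K=\bigcup K_v$, and let $\K$ be the forward orbit of $K$, a finite union of fibers. The critical points in $J(f)\setminus K$ are called \emph{free}. Let $\ell_v\ge1$ be the first time at which $K_v$ is mapped to a critical fiber $K_{\sigma(v)}$.

Choose $n_0$ so that the closed pieces of depth $n_0$ about the fibers of $\K$ are disjoint and contain no critical point or critical value outside $\K$. Define
$$V_v=Y_{n_0}(K_v),\qquad U_v=Y_{n_0+\ell_v}(K_v),\qquad \f=f^{\ell_v}:U_v\to V_{\sigma(v)},$$
and put $U=\bigcup U_v$, $V=\bigcup V_v$. After thickening, $\f$ is a polynomial-like system with filled Julia set $K$. Let $\eta$ be a hybrid conjugacy from $\f$ to a repelling system $P$. Increasing $n_0$, we may assume that $\eta$ is defined near $\overline V$.

\begin{defi}[core]
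The system $P$ is the \emph{renormalization} of the regular puzzle. The \emph{core} of $f$ is the renormalization of a basin puzzle. The core of an arbitrary $f\in\N_d$ is that of a centralized map in $\qc(f)$.
\end{defi}

The choices affect the core only by rotations and quasiconformal conjugacy, so they do not affect its rigidity.

Let $\Theta_v$ be the compact set of angles whose rays enter every $Y_m(K_v)$. The next lemma is analogous to a result of Levin--Przytycki \cite{LP}.

\begin{lem}[correspondence of angles]\label{alpha}
There are continuous surjections $\alpha:\Theta_v\to\mathbb R/\mathbb Z$ such that the end of $\eta(R_f(\theta))$ stays at bounded hyperbolic distance from $R_P(\alpha(\theta))$. The angle $\alpha(\theta)$ is rational if and only if $\theta$ is, and then $\eta(x_f(\theta))=x_P(\alpha(\theta))$.
\end{lem}

\begin{proof}
The arcs of these rays between $\partial V$ and $\partial U$ form a compact family, and each ray continues by pullbacks of such arcs under $\f$. In the coordinate $\log\varphi_P\circ\eta$, the pullbacks have bounded hyperbolic diameter and geometrically decreasing Euclidean diameter. So the curves converge non-tangentially, and uniformly in $\theta$, to points $2\pi i\alpha(\theta)$. Thus $\alpha$ is continuous and semiconjugates the angle maps. Its image is closed and backward invariant, so it is onto.

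The map $\tau^{\ell_v}$ sends $\alpha^{-1}(\beta)$ bijectively onto $\alpha^{-1}(d_v\beta)$. For periodic $\beta$, the compact set $\alpha^{-1}(\beta)$ is therefore mapped homeomorphically onto itself by an expanding map. Hence it is finite, and consists of periodic angles. The remaining assertions follow.
\end{proof}

\subsection{Simplicity is a combinatorial property}
For a Fatou component $B$, let $A(B)$ be the set of rational angles whose rays land on $\partial B$.

\begin{prop}[matching the Fatou components]\label{match}
If $f$ is simple and $g\in\comb(f)$, then $g$ is simple. There is a bijection $B\mapsto\tilde B$ between the Fatou components, commuting with the dynamics, such that $A(\tilde B)=A(B)$.
\end{prop}

\begin{proof}
Call two rational angles \emph{adjacent} if no two angles of a third class of $\lam(f)$ separate them. For either map, the angles in a set $A(B)$ are pairwise adjacent.

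Conversely, let $\theta,\theta'$ be adjacent and inequivalent. By Corollary \ref{separate}, $x_f(\theta)$ and $x_f(\theta')$ lie in different limbs of some $B$. Non-trivial limbs of $f$ are cut off by rational rays, so both points lie on $\partial B$. Since distinct limbs are disjoint, an infinite set of pairwise adjacent angles lies in $A(B)$ for a unique $B$. Thus each Fatou component $B'$ of $g$ determines a component $\pi(B')$ of $f$ with $A(B')\subset A(\pi(B'))$. The map $\pi$ commutes with the dynamics.

It is also onto. Take inequivalent $\theta,\theta'\in A(B)$. By Corollary \ref{separate}, $x_g(\theta)$ and $x_g(\theta')$ lie in different limbs of some $B'$. Then two angles of $A(\pi(B'))$ from other classes separate $\theta$ from $\theta'$, which forces $\pi(B')=B$. By Lemma \ref{count}, $\pi$ is therefore a bijection on periodic components.

Let $B'$ have period $p$ and return degree $\delta\ge2$. Count the classes whose image under $\tau^{jp}$ is fixed by $\tau^{kp}$. There are $\delta^j(\delta^k-1)$ of them in $A(B')$ and $2^j(2^k-1)$ in $A(\pi(B'))$. Hence $\delta=2$ and $A(B')=A(\pi(B'))$.

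Two Fatou components share at most one boundary point. So if $B'$ is not periodic, neither is $\pi(B')$. Then $\tau$ is injective on the classes in $A(\pi(B'))$. By induction on the preperiod, $A(B')=A(\pi(B'))$ and $g|_{B'}$ has degree one. Thus $\pi$ is a bijection and $g$ satisfies (S1).

Finally, a critical point of $g$ on $\partial B'$ also lies on the boundary of a second component $B''$. If its orbit were infinite, the angles of $A(B')\cup A(B'')$ would be pairwise adjacent. This would give $\pi(B')=\pi(B'')$. So $g$ satisfies (S2).
\end{proof}

Suppose in addition that $f$ and $g$ are centralized. On a periodic $\partial B$, the map $x_f(\theta)\mapsto x_g(\theta)$ preserves cyclic order and commutes with angle doubling, so it preserves internal angles. We obtain a conjugacy $h$, the \emph{marking}, defined off $J(f)$ and at all points $x_f(\theta)$. It equals $\varphi_g^{-1}\circ\varphi_f$ outside $K(f)$ and maps each $B$ conformally onto $\tilde B$. It carries a puzzle of $f$ to a puzzle of $g$. Each piece $Y$ has a counterpart $\tilde Y$ bounded by $h(\partial Y)$, and the degrees of $f|_Y$ and $g|_{\tilde Y}$ agree. In particular, regularity is preserved.

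\begin{fact}[extension to one piece]\label{onepiece}
The map $h|_{\partial Y}$ extends to a quasiconformal map $Y\to\tilde Y$.
\end{fact}

\begin{proof}
It suffices to extend it near each boundary point. Away from the vertices, $h$ is conformal. At a periodic vertex, the sector between two consecutive rays, modulo its return map, is an annulus with analytic boundary. Extend the induced boundary map smoothly and lift it. The other vertices are handled by pulling back.
\end{proof}

\section{Approximation and the Limit Maps}\label{s:lim}

Let $f$ be a centralized polynomial or a repelling system. A postcritically finite or repelling map $g$ \emph{carries} $\Gamma_m$ if the following conditions hold.
\begin{itemize}
\item Rays of $\Gamma_m$ which land together for $f$ land together for $g$.
\item Each Fatou component $B$ met by $\Gamma_m$ is assigned a Fatou component $B^g$ of $g$, with $g(B^g)=f(B)^g$. The rays of $\Gamma_m$ landing on $\partial B$ land on $\partial B^g$ for $g$.
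\end{itemize}
Every leg and star then has a counterpart for $g$, formed with the internal rays of the $B^g$. An increasing sequence of puzzle graphs $\Gamma^{(n)}$ is \emph{exhausting} if, for some $N$, it eventually contains every graph of every $N$-puzzle.

\subsection{Postcritically finite approximation}
In this subsection $f$ is a centralized polynomial with an attracting cycle.

\begin{fact}[moving critical values]\label{move}
Let $\Delta_i$ be disjoint discs about critical values $w_i\in J(f)$. There are centers $w_i'\in\Delta_i$ and a homeomorphism $\chi$, supported in $\bigcup\Delta_i$, which sends $w_i$ to $w_i'$ and fixes all $f^j(w_i')$ with $j\ge1$.
\end{fact}

\begin{proof}
For large $k$, each $\Delta_i$ contains a center $w_i'$ of preperiod exactly $k$. The points to be fixed then form a finite set which contains no $w_i$ and no $w_i'$.
\end{proof}

\begin{lem}[realization]\label{realize}
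Let $\Pi\subset J(f)$ be a finite set, each of whose points lies in a piece of depth $m$ with closure disjoint from $X_0$ and from the rest of $\Pi$. Let $F$ be a topological polynomial equal to $f$ on $X_m$. Suppose that each critical orbit of $F$ either lands on a cycle in $\Pi$ or converges to a superattracting cycle in $\C$ near which $F$ is holomorphic. Let $F'$ be given by Lemma \ref{surgery}(1), with $F'=F$ if $F$ is postcritically finite.

Then Theorem \ref{thurston} applies to $F'$ and gives $g\in\mathcal C_d$ carrying $\Gamma_m$. Moreover, $\psi(x_f(\theta))=x_g(\theta)$ whenever $F=f$ on the forward orbit of $R_f(\theta)$.
\end{lem}

\begin{proof}
We use an intersection argument as in \cite{BFH}. Suppose that $F'$ has a Levy disc. The postcritical points inside it are permuted by an iterate which is locally injective at each of them. So they lie on non-critical cycles, hence in $\Pi$. We get distinct points $x,y\in\Pi$, an integer $k\ge m$, and arcs $\gamma_j$ from $x$ to $y$ such that $(F')^k$ maps $\gamma_{j+1}$ homeomorphically onto $\gamma_j$.

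We may choose $\gamma_0$ outside a forward invariant neighborhood of $\infty$ and of the superattracting cycles. After discarding finitely many terms, the arcs and their intermediate images avoid the set where $F'\ne F$, and they meet $X_m$ only along legs. Perturb the first arc, and its lifts with it, so that it meets $X_0$ in a finite set. Now $(F')^k$ maps $\gamma_{j+1}\cap X_m$ injectively into $\gamma_j\cap X_0$. But $\gamma_{j+1}$ crosses $\partial Y_m(x)\subset X_m\setminus X_0$. So $\#(\gamma_j\cap X_0)$ decreases strictly with $j$, which is absurd.

Normalize $g$ so that $\psi=\varphi_g^{-1}\circ\varphi_f$ near $\infty$. By lifting, this identity continues along every ray on whose orbit $F=f$. Continuity gives $\psi(x_f(\theta))=x_g(\theta)$. For a Fatou component $B$ met by $\Gamma_m$, the connected set $X_m\cap B$ lies in a basin of $F$. So $\psi$ maps it into a Fatou component of $g$, which we take as $B^g$.
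\end{proof}

\subsection{The limit map}

\begin{prop}[dynamics and lamination of the limit]\label{limit}
Let $\Gamma^{(n)}$ be exhausting, let $g_n$ carry $\Gamma^{(n)}$, and suppose that $g_n\to g$. Along a subsequence, the $g_n$-legs of every puzzle of sufficiently large ray period converge uniformly. Moreover:
\begin{enumerate}
\item every non-repelling cycle of $g$ is superattracting, and is a limit of centers of the components $B^{g_n}$;
\item $\lam(g)\subset\lam(f)$;
\item if each assignment $B\mapsto B^{g_n}$ is injective, in particular if $f$ is repelling, then $\lam(g)=\lam(f)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $N$ larger than the ray periods of the parabolic points of $g$ and of its preperiodic critical points in $J(g)$. Consider an $N$-puzzle. Its periodic external rays converge by Lemma \ref{stable}(1). For a periodic internal ray, pass to a subsequence on which the period and degree of $B^{g_n}$ and the internal angle are constant. An internal ray has the same period as the external rays landing with it. So the limiting internal ray has period greater than $N$ and lands at a repelling point. By Lemma \ref{stable}(3), the periodic legs converge to legs of $g$, which form a graph $\Gamma_0^g$.

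These legs contain no postcritical point of $g$ except centers. Hence their lifts converge as well, and they make up $\Gamma_m^g=g^{-m}(\Gamma_0^g)$. A diagonal subsequence works for all puzzles. The legs of one star of $f$ remain joined in $\Gamma^g_m$.

(1) Let $z$ be a non-repelling point of period $q$ which is not a limit of such centers. Choose the puzzle by Lemma \ref{short}, and let $S_m$ be the component of the complement of $\Gamma_m^g$ containing $z$. The graph contains no loop, so $S_m$ is unbounded. The rays in $S_m$ all enter one piece $Y_m$ of $f$, and $(Y_m)$ is a $q$-periodic nest. It has degree $1$.

Let $w(\cdot)$ be the measure of the set of angles of the rays entering a domain, and let $D$ be the degree of $f^q$ on the plane of $z$. Then $D\,w(Y_{m+q})=w(Y_m)$ for large $m$. On the other hand, the proper map $g^q:S_{m+q}\to S_m$ has degree at least $2$, since otherwise $z$ would be repelling by the Schwarz lemma. So $D\,w(S_{m+q})\ge2w(S_m)$. This contradicts $0<w(S_m)\le w(Y_m)$.

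(2) If $x_f(\theta)\ne x_f(\theta')$, Lemma \ref{short} gives a star which separates these points and whose ray period exceeds theirs. Its limit separates $R_g(\theta)$ from $R_g(\theta')$ and contains neither landing point. So $x_g(\theta)\ne x_g(\theta')$.

(3) Suppose that $x_f(\theta)=x_f(\theta')$ but $x_g(\theta)\ne x_g(\theta')$. By (2), no pair of rays of $g$ with a common landing point of large ray period separates these two points. By Corollary \ref{separate}, they lie in different limbs of a Fatou component $B'$ of $g$. By (1), for large $m$ they are separated by two legs of $\Gamma_m^g$ which end in $B'$ and have larger ray period. For large $n$, the corresponding legs of $g_n$ end in one Fatou component. By injectivity, these legs belong to one star of $f$. That star separates $x_f(\theta)$ from $x_f(\theta')$, a contradiction.
\end{proof}

\section{Non-simple Polynomials}\label{s:non}

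\subsection{Pushing a critical point into the basin}

\begin{prop}[entering the basin]\label{in}
If $f\in\N_d$ violates {\rm(S2)}, then some $g\in\comb(f)$ violates {\rm(S1)}.
\end{prop}

\begin{proof}
We may assume that $f$ is centralized. Let $c$ be a critical point with infinite orbit such that $v=f(c)$ lies on the boundary of a Fatou component $B$, with center $u$. Let $\Pi$ be the set of repelling periodic points on critical orbits.

Choose an exhausting sequence $\Gamma^{(n)}$ and write $X^{(n)}$ for the corresponding sets $X_m$. By Lemma \ref{short}, we can arrange that $\Pi$ satisfies the hypothesis of Lemma \ref{realize} for each $n$. We also arrange that $X^{(n)}$ contains $u$ and the attracted critical orbits. Let $\Lambda_n$ be an increasing sequence of forward invariant finite unions of closed rational rays. We require that they exhaust all rational rays and contain the preperiodic critical points in $J(f)$.

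Fix $n$. Split the internal ray from $u$ to $v$ at a point $v'$ into two arcs $I=[u,v']$ and $I'=[v',v]$, with $I'$ disjoint from $X^{(n)}\cup\Lambda_n$. Since $v$ has an infinite orbit, $I'$ misses the closure $C$ of $\bigcup_{j\ge1}f^j(I)$.

Apply Fact \ref{move} to the other critical values with infinite orbits, using discs disjoint from $X^{(n)}\cup\Lambda_n\cup C\cup I'$. Compose the resulting homeomorphism with one which sends $v$ to $v'$ and is supported in a thin neighborhood of $I'$. This neighborhood should miss $X^{(n)}\cup\Lambda_n\cup C$, the discs, and the orbits of the $w_i'$. Call the composition $\chi$ and put $F=\chi\circ f$.

Then $F=f$ on $X^{(n)}\cup\Lambda_n$ and on the orbits of $I$ and of the $w_i'$. Lemma \ref{realize} gives a postcritically finite $g_n$ which carries $\Gamma^{(n)}$. Rays of $\Lambda_n$ which land together for $f$ also do so for $g_n$.

Let $g$ be a limit of the $g_n$. By Proposition \ref{limit}, $g\in\N_d$ and $\lam(g)\subset\lam(f)$. Lemma \ref{stable}(1) gives the opposite inclusion. So $g\in\comb(f)$.

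Let $s$ be the number of attracting cycles of $f$, and choose $k$ with $f^k(u)$ periodic. The arc $I$ joins $F(c)$ to $u$ inside a basin of $F$. Hence $F^{k+1}(c)$ lies in an immediate basin. So at least $s+1$ critical points of $g_n$ are mapped by $g_n^{k+1}$ into superattracting cycles of bounded period. The same holds for $g$, which has exactly $s$ attracting cycles by Lemma \ref{count}.
\end{proof}

\subsection{Pushing a critical point out of the basin}

\begin{proof}[Proof of Theorem \ref{nonsimple}]
By Proposition \ref{in} and Lemma \ref{surgery}(3), we may assume that all attracting cycles of $f$ are superattracting, and that one of them attracts a critical point with infinite orbit. Let $b$ be a point of that cycle, of period $p$, and let $\phi$ be a B\"ottcher coordinate at $b$ with image $\{|w|<r\}$. Choose a point $v\neq b$ of the infinite critical orbit in the domain of $\phi$.

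For $\operatorname{Re}s>0$ put $\ell_s(w)=w|w|^{s-1}$. The Beltrami coefficient of $\ell_s\circ\phi$ is $f^p$-invariant. Spread it over the basin and extend it by zero. Let $\xi_s=z+O(1/z)$ be the integrating map, and put $f_s=\xi_s\circ f\circ\xi_s^{-1}\in\qc(f)$. The map $\ell_s\circ\phi\circ\xi_s^{-1}$ is a B\"ottcher coordinate for $f_s$, with image the disc of radius $r^{\operatorname{Re}s}$. Let $\Psi_s$ be its inverse. For $s=\varepsilon+it$ we have
\begin{equation}\label{position}
\xi_s(v)=\Psi_s\big(|\phi(v)|^{\varepsilon}e^{2\pi i\vartheta(t)}\big),\qquad 2\pi\vartheta(t)=\arg\phi(v)+t\log|\phi(v)|.
\end{equation}

\begin{clm}\label{ae}
For almost every $t$, the limit $g_t=\lim_{\varepsilon\to0}f_{\varepsilon+it}$ exists and belongs to $\comb(f)$.
\end{clm}

\begin{proof}[Proof of Claim \ref{ae}]
The coefficients of $f_s$ are bounded holomorphic functions of $s$, so the limit exists almost everywhere by Fatou's theorem. The following countably many functions are bounded, holomorphic and not identically zero:
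\begin{itemize}
\item the discriminants of $f_s^k(z)-z$ for $k\ge1$;
\item the differences $x_{f_s}(\theta)-x_{f_s}(\theta')$ for $(\theta,\theta')\notin\lam(f)$.
\end{itemize}
By the theorem of F. and M. Riesz, their boundary values are all non-zero for almost every $t$. For such $t$, the map $g_t$ has no parabolic cycle, and Lemma \ref{stable}(1) gives $\lam(g_t)=\lam(f)$. The superattracting cycles persist and do not collide. By Lemma \ref{count}, all other cycles of $g_t$ are repelling.
\end{proof}

Fix $t$ as in Claim \ref{ae} with $\vartheta(t)$ irrational. Along a sequence $\varepsilon\to0$, the maps $\Psi_s$ converge to $\Psi:\D\to B_t$ as in Lemma \ref{stable}(3), and $\xi_s(v)$ converges to a point $v_t$ of a critical orbit of $g_t$.

\begin{clm}\label{limb}
The point $v_t$ lies in $J(g_t)$, in the limb of $B_t$ whose root has internal angle $\vartheta(t)$.
\end{clm}

\begin{proof}[Proof of Claim \ref{limb}]
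If $v_t$ were in the Fatou set, then, since attraction is an open condition, some $g_t^{jp}(v_t)$ would lie in $B_t$. The B\"ottcher coordinate of $f_s^{jp}(\xi_s(v))$ would stay in a compact subset of $\D$. This contradicts \eqref{position}.

Suppose that $v_t$ lies in another limb. Choose two periodic legs of $g_t$, ending at $\Psi(0)$, which separate $v_t$ from $\Psi(\frac12e^{2\pi i\vartheta(t)})$. By Lemma \ref{stable}, for small $\varepsilon$ their continuations separate $\xi_s(v)$ from $\Psi_s(\frac12e^{2\pi i\vartheta(t)})$. But these two points are joined by an internal arc of irrational angle. That arc misses the legs, as one sees by iterating toward the center. This is a contradiction.
\end{proof}

For $g\in\N_d$, consider all periodic Fatou components $B$ and all conjugacies from the return map on $\partial B$ to a map $\theta\mapsto\delta\theta$. There are finitely many such choices. Let $\mathcal I(g)$ be the countable set of angles of roots of those limbs which meet the orbit of a critical point in $J(g)$.

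This set is a topological invariant of $g|_{J(g)}$. Indeed, the curves $\partial B$ are the Jordan curves in $J(g)$. A point $z\ne x$ of $J(g)$ lies in $L_x$ exactly when $x$ separates it from $\partial B\setminus\{x\}$ in $J(g)$. The critical points in $J(g)$ are the points where $g|_{J(g)}$ is not locally injective.

By Claim \ref{limb}, $\vartheta(t)\in\mathcal I(g_t)$. So each conjugacy class contains $g_t$ for only countably many of our values of $t$. These values form a set of full measure, and the theorem follows.
\end{proof}

\section{Simple Polynomials with Rigid Cores}\label{s:rig}

The aim of this section is the following statement.

\begin{prop}[sufficiency]\label{suff}
Let $f$ be simple and centralized. If the renormalization $P$ of some regular puzzle is combinatorially rigid, then so is $f$.
\end{prop}

Let $g\in\comb(f)$. By Proposition \ref{match} and Lemma \ref{surgery}, we may assume that $g$ is simple and centralized. Let $h$ be the marking. Tildes denote the counterparts for $g$.

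\subsection{Spreading a quasiconformal map}

\begin{lem}[pieces about the core]\label{corepieces}
The marking on $\partial Y_n(K_v)$ has a quasiconformal extension to $Y_n(K_v)$, with dilatation bounded independently of $n\ge n_0$.
\end{lem}

\begin{proof}
Consider the maximal pieces in $V$ which are disjoint from $K$. Finitely many of them lie outside $U$, and each of the others is mapped conformally onto one of these by an iterate of $\f$. Extend $h$ to the former by Fact \ref{onepiece}, lift these extensions to the latter, and use $h$ on the rest of $\overline V\setminus K$. This gives a quasiconformal conjugacy $E:V\setminus K\to\tilde V\setminus\tilde K$ which equals $h$ on every $\partial Y_n(K_v)$.

Let $\tilde\eta$ straighten $\g$ to a system $Q$. By Lemma \ref{glue}(1), we can normalize $Q$ so that $\tilde\eta\circ E\circ\eta^{-1}$ lies at bounded distance from $\varphi_Q^{-1}\circ\varphi_P$. For $\theta\in\Theta_v$, the map $E$ sends the points where $R_f(\theta)$ crosses the curves $\partial Y_n(K_v)$ to points of $R_g(\theta)$. So the maps $\alpha$ of Lemma \ref{alpha} coincide for $f$ and $g$. Since $\alpha$ is onto and $\lam(f)=\lam(g)$, we get $Q\in\comb(P)=\qc(P)$. By Lemma \ref{glue}(2), $E$ extends quasiconformally across $K$.
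\end{proof}

We use the following standard consequence of the Koebe theorem. Suppose that $x\in J(f)$ and that, for infinitely many $k$, a disc of fixed radius about $f^k(x)$ pulls back to $x$ with bounded degree. Then $x$ is not a density point of $J(f)$.

\begin{lem}[orbits avoiding the free critical points]\label{avoid}
Consider the points $x\in J(f)$ whose orbit misses $\K$ and eventually avoids some fixed pieces about the free critical points. They have trivial fibers and form a set of zero area.
\end{lem}

\begin{proof}
We may assume that $x$ is not a vertex. Take a large depth $M$ such that each piece of depth $M$ meeting $\K$ contains only one fiber of $f^{-1}(\K)$ and has closure disjoint from $Z$. An orbit which stays in these pieces lies in $\K$. So the orbit of $x$ visits the other pieces of depth $M$ infinitely often.

It has a limit point $y$ inside such a piece $Y$. Indeed, otherwise it accumulates on a vertex, hence on the repelling set $Z$. It then also accumulates on points close to $Z$ but not in $Z$, and these lie in such pieces.

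The pullbacks of $Y$ along a tail of the orbit miss $\K$ and the free critical points, so they are univalent. Since $x\in J(f)$, the inverse branches have constant limits. All deep closed pieces containing $y$ lie in $Y$, so the fiber of $x$ is trivial. Also $x$ is not a density point of $J(f)$.
\end{proof}

A finite union $W$ of disjoint pieces is \emph{nice} if the orbit of $\partial W$ never enters $W$. Its \emph{landing domains} are the components of $\bigcup_{k\ge0}f^{-k}(W)$. They are pieces. Fix a depth $M$ such that, for each free critical point $c$, the piece $Y_M(c)$ misses $\K$ and contains no critical point outside the fiber of $c$. The next lemma adapts the spreading principle of \cite{KSS}.

\begin{lem}[spreading]\label{spread}
Let $\V\subset\bigcup_cY_M(c)$ be nice and contain all free critical points. Every quasiconformal map $\V\to\tilde\V$ with boundary values $h$ extends to a quasiconformal homeomorphism of $\C$ with the following properties. On each landing domain it is the lift of the given map. Outside the landing domains it equals $h$ off $J(f)$ and at the vertices.
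\end{lem}

\begin{proof}
For large $n$, the set $W=\V\cup\bigcup_vY_n(K_v)$ is nice and contains all critical points in $J(f)$. By Lemma \ref{corepieces}, we have a map $W\to\tilde W$ with boundary values $h$ and dilatation at most $\kappa$, where $\kappa$ does not depend on $n$.

For $m>n$, lift this map to the landing domains of $W$ of depth at most $m$, and use $h$ on the rest of $X_m$. Each remaining piece of depth $m$ is mapped conformally onto a piece of depth $n$. On it, lift a fixed extension given by Fact \ref{onepiece}. The resulting homeomorphisms are quasiconformal uniformly in $m$. By Lemma \ref{avoid}, almost every point of $J(f)$ enters $W$, so their limit has dilatation at most $\kappa$. Now take a subsequential limit as $n\to\infty$.
\end{proof}

\subsection{Box mappings}
We recall the terminology of \cite{CDKS}. A \emph{complex box mapping} is a holomorphic map $\Phi:\U\to\V$, $\U\subset\V$, with finitely many critical points. Here $\V$ is a finite union of Jordan domains with disjoint closures. Each of them is either a component of $\U$ or meets $\U$ in compactly contained Jordan domains with disjoint closures. Each component of $\U$ is mapped properly onto a component of $\V$.

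The pieces of $\Phi$ are the components of the sets $\Phi^{-n}(\V)$. It is \emph{non-renormalizable} if no critical point has a periodic nest of pieces. It is \emph{dynamically natural} if:
\begin{itemize}
\item[(i)] every component of $\U$ contains a point which eventually leaves $\U$;
\item[(ii)] the non-escaping points whose orbits avoid some union of pieces about the critical points form a set of zero area;
\item[(iii)] every non-escaping orbit visits infinitely often components of $\U$ which are surrounded in $\V$ by annuli of modulus bounded below.
\end{itemize}

Choose a base point on each component of $\partial\V$. Join each preimage of a base point to a base point by a curve in $\overline\V$ avoiding $\U$ and the postcritical set. An \emph{itinerary} of a piece records a concatenation of lifts of these curves which leads to its boundary. Let $H:\V\to\tilde\V$ be a homeomorphism with $H(\U)=\tilde\U$ which matches the critical points, and the postcritical points outside $\U$. Then $\Phi$ and $\tilde\Phi$ are \emph{combinatorially equivalent with respect to $H$} if the pieces containing corresponding postcritical points have the same itineraries, for such a curve family and its image under $H$.

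\begin{thm}[{\cite{KvS}, \cite[Theorem 6.1]{CDKS}}]\label{box}
Let $\Phi,\tilde\Phi$ be non-renormalizable dynamically natural complex box mappings.
\begin{enumerate}
\item The pieces about each non-escaping point shrink to that point.
\item Suppose that they are combinatorially equivalent with respect to a quasiconformal $H$ which conjugates them on the boundaries of the components of $\U$. Then they are conjugate by a quasiconformal map which equals $H$ on $\V\setminus\U$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Proposition \ref{suff}]
If there is no free critical point, Lemma \ref{spread} with $\V=\emptyset$ finishes the proof. Otherwise we construct a box mapping, as in \cite{KvS}.

\begin{clm}\label{strict}
Each free critical point $c$ lies in arbitrarily deep pieces $Y$ such that $f^k(\partial Y)\cap\overline Y=\emptyset$ for all $k\ge1$, and $\overline Y\cap X_0=\emptyset$.
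\end{clm}

\begin{proof}[Proof of Claim \ref{strict}]
The orbit of $c$ has a limit point outside $Z$. By regularity, there are $m_0$ and infinitely many $t$ with $\overline{Y_{m_0}(f^t(c))}\cap X_0=\emptyset$. Put $Y=Y_{t+m_0}(c)$. For $k\ge m_0$, the map $f^t$ sends $f^k(\partial Y)$ into $X_0$ and sends $\overline Y$ off $X_0$. For $1\le k<m_0$ and large $t$, we have $f^k(\overline Y)\cap\overline Y=\emptyset$, because the fiber of $c$ is not periodic.
\end{proof}

Write $c\to c'$ if the orbit of $c$, including $c$ itself, enters every piece about $c'$. This relation is transitive. Choose a minimal set $\{c_i\}$ of free critical points such that every free $c$ satisfies $c\to c_i$ for some $i$. Increase $M$ so that the orbit of $c_i$ misses $Y_M(c_j)$ for $i\ne j$. Choose pieces $W_i\Subset Y_M(c_i)$ as in Claim \ref{strict}, and put $W=\bigcup W_i$. For $i\ne j$, the set $f^k(\partial W_i)$ either lies in $X_M$ or bounds a piece disjoint from $Y_M(c_j)$. Hence
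\begin{equation}\label{strictnice}
f^k(\partial W)\cap\overline W=\emptyset\qquad(k\ge1).
\end{equation}

Let $\V$ be the union of the landing domains of $W$ which contain free critical points, including the $W_i$. Let $\Phi:\U\to\V$ be the first return map. By \eqref{strictnice}, distinct landing domains have disjoint closures, and the return domains in $W$ have disjoint closures contained in $W$. So $\Phi$ is a complex box mapping satisfying (i). Its critical points are free, so it is non-renormalizable.

\begin{clm}\label{natural}
The map $\Phi$ is dynamically natural.
\end{clm}

\begin{proof}[Proof of Claim \ref{natural}]
By \eqref{strictnice}, there are Jordan domains $\hat W_j$ with $W_j\Subset\hat W_j\subset Y_M(c_j)$ which miss $f^k(\partial W)$ for all $k\ge1$. Let $D\subset W_i$ be a domain of first return to $W$, with $f^t(D)=W_j$. Let $\hat D\supset D$ be the corresponding pullback of $\hat W_j$.

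The sets $f^s(\hat D)$ miss $\partial W$ for $0\le s<t$. So $\hat D\subset W_i$, and $f^s(\hat D)\cap W=\emptyset$ for $0<s<t$. If such a set $f^s(\hat D)$ contains a critical point, that point is free and $t-s$ is at most its landing time in $W$. Hence $f^t:\hat D\to\hat W_j$ has uniformly bounded degree. This gives (iii).

For a point as in (ii), the iterates of $\Phi$ have bounded degree on its pieces. So the domains $\hat W_j$ pull back to it with bounded degree infinitely often, and it is not a density point of $J(f)$. This gives (ii).
\end{proof}

The same holds for the corresponding map $\tilde\Phi$ of $g$. By Theorem \ref{box}(1) and Lemma \ref{avoid}, all points on the orbits of free critical points have trivial fibers, for both maps. So each component of $\V$ contains one critical point $c$. Its counterpart contains one critical point $\tilde c$, of the same local degree, and the two orbits visit corresponding nests.

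Extend $h$ to $\V$ by Fact \ref{onepiece}, with $c\mapsto\tilde c$, and spread it by Lemma \ref{spread}. Call the result $H_0$. It sends the landing domains of $\V$, and all pieces not contained in one of them, to their counterparts. If $f(c_i)$ lies in no landing domain, then $H_0(f(c_i))=g(\tilde c_i)$, since the fibers are trivial. Otherwise we achieve this equality by changing $H_0$ inside that landing domain.

Let $H$ be the lift of $H_0|_{f(W_i)}$ to $W_i$ with boundary values $h$, and let $H=H_0$ on $\V\setminus W$. Then $H=h$ on $W\setminus(\U\cup K(f))$ and on the boundaries of all pieces in $W$ which are not strictly inside a component of $\U$. Indeed, these sets are joined to $\partial W$ by external rays along which $H$ and $h$ lift the same map. It follows that $H(\U)=\tilde\U$. By triviality of fibers, $H$ matches the postcritical points outside $\U$.

Choose the curve family to run along external rays and along the boundaries of the components of $\U$ and $\V$. On these curves $H=h$, and $h$ carries their lifts to lifts. So $\Phi$ and $\tilde\Phi$ are combinatorially equivalent with respect to $H$. Let $H'$ be the conjugacy given by Theorem \ref{box}(2).

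Every $z\in W\setminus K(f)$ is eventually mapped by $\Phi$ into $W\setminus\U$. Therefore $\varphi_g(H'(z))/\varphi_f(z)$ is a root of unity. This ratio is continuous, and it equals $1$ where an external ray enters $W$. So $H'=h$ on $W\setminus K(f)$. In particular, $H'$ matches all postcritical points in $W$. It therefore lifts successively to the other components of $\V$ with boundary values $h$, and the lifts again equal $h$ outside $K(f)$. Spreading this map by Lemma \ref{spread} gives a quasiconformal extension of $\varphi_g^{-1}\circ\varphi_f$.
\end{proof}

\section{Simple Polynomials with Non-rigid Cores}\label{s:flex}

\subsection{A maximum principle}
Let $\mathcal P$ be the affine space of systems with given $T,\sigma,d_v$, and let $\mathcal C$ be its connectedness locus. Let $\mathcal E$ be the algebraic set on which the return map to some periodic plane is a monomial.

\begin{lem}[maximum principle]\label{maximum}
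Let $p$ be a polynomial function on $\mathcal P$ vanishing on $\mathcal E$. Let $A$ be open and closed in $\mathcal C\setminus\{p=0\}$, and let $0<t<\sup_A|p|$. Then $A$ contains a hyperbolic postcritically finite system with $|p|>t$.
\end{lem}

\begin{proof}
Mark the critical points $c_1,\dots,c_r$. This replaces $\mathcal P$ by a finite branched cover isomorphic to $\C^r$. Let $G_i$ be the Green function at $c_i$ and put $G=\max G_i$. As in \cite{BH}, the critical points and critical values of $Q_v$ are bounded by $2e^{G}$ and $2e^{d_vG}$. So $G$ is proper and $\log|p|\le C_0(G+1)$ for some $C_0$.

Put $u=\log|p|-CG$ with $C>C_0$. The compact sets $\{u\ge\log t\}$ decrease to $\mathcal C\cap\{|p|\ge t\}$ as $C\to\infty$. Fix $C$ so large that $\{u\ge\log t\}$ has an open and closed subset $A'$ with $A'\cap\mathcal C=A\cap\{|p|\ge t\}$.

Say that $c_i$ is \emph{linked} on an irreducible variety $\mathcal S$ if some equation $Q^n(c_i)=c_j$, $n\ge1$, holds identically on $\mathcal S$. Consider the varieties $\mathcal S$ which meet $A'\cap\{u>\log t\}$ and on which at most $\dim\mathcal S$ critical points are unlinked. The whole space is one of them. Choose one of least dimension $k$. If $k=0$, all critical points are linked, and $\mathcal S$ is the required system.

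Suppose that $k\ge1$. Among the points maximizing $u$ on $\mathcal S\cap A'$, choose a point $Q_0$ of largest norm. It is a local maximum of $u$ on $\mathcal S$. On $\mathcal S$, the function $G$ is the maximum of $0$ and of the $G_i$ with $c_i$ unlinked. We find a non-constant holomorphic disc in $\mathcal S$ through $Q_0$ on which $G$ is harmonic.

{\bf case 1}: $G(Q_0)>0$. Near $Q_0$ we have $G=\max(\operatorname{Re}a_1,\dots,\operatorname{Re}a_j)$ with $j\le k$ holomorphic functions $a_i$. Take the disc in the analytic set where all $a_i-a_1$ are constant.

{\bf case 2}: $G(Q_0)=0$. By minimality of $k$, no unlinked $c_i$ satisfies an equation $Q^n(c_i)=c_j$ at a point of $\mathcal S$ near $Q_0$. Take any small disc through $Q_0$. Since $Q_0\notin\mathcal E$, each periodic plane contains two distinct precritical points. They move holomorphically after a branched change of parameter. The iterates of $c_i$ omit them, so $G_i=0$ on the disc by Montel's theorem.

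In both cases $u$ is constant on the disc, by the maximum principle. This contradicts the choice of $Q_0$ with largest norm.
\end{proof}

\begin{prop}[a second core]\label{second}
If a repelling system $P$ is not combinatorially rigid, then some $Q\in\comb(P)\setminus\qc(P)$ is a limit of hyperbolic postcritically finite systems.
\end{prop}

\begin{proof}
By Lemma \ref{count} and Proposition \ref{limit}, $\comb(P)$ is a compact set of repelling systems. Let $Q\ne P$ be a point of it farthest from $P$. There is an affine function $a$ with $a(Q)=1$ and $|a|<1$ on the rest of $\comb(P)$.

If $Q\in\qc(P)$, complex multiples of the Beltrami coefficient of the conjugacy give a holomorphic disc in $\comb(P)$ through $P$ and $Q$. This contradicts the maximum principle for $a$. So $Q\notin\qc(P)$.

Take an exhausting sequence $\Gamma^{(n)}$ for $Q$, of depths $m_n$, whose cycles have periods different from those of the postcritical cycles of $Q$. There is a polynomial $q_n$, with $q_n(Q)\ne0$, which vanishes on $\mathcal E$ and at every system $Q'$ of the following two kinds.
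\begin{itemize}
\item The iterate $(Q')^k$ has a multiple fixed point, for a ray period $k$ of $\Gamma^{(n)}$.
\item For some critical point $c$, the point $(Q')^{m_n}(c)$ is periodic, with the same exact period as a cycle of $\Gamma^{(n)}$.
\end{itemize}
For the first kind use discriminants, and for the second use resultants with dynatomic polynomials.

Let $A_n$ be the set of systems in $\mathcal C\setminus\{q_n=0\}$ for which the rays of $\Gamma^{(n)}$ have the same landing pattern as for $Q$. Let $Q'\in\overline{A_n}$ with $q_n(Q')\ne0$. The periodic rays of the graph land at repelling points of $Q'$. By Lemma \ref{stable}(2), they have the same pattern as for $Q$, so their landing points have the same periods. Hence no landing point of the graph is precritical for $Q'$, and the whole pattern is locally constant near $Q'$. Thus $A_n$ is open and closed in $\mathcal C\setminus\{q_n=0\}$.

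Apply Lemma \ref{maximum} to $p=q_na^k$, with $t=|q_n(Q)|/2$ and $k$ large. We get a hyperbolic postcritically finite $Q_n\in A_n$ with $|a(Q_n)|>1-1/n$. By Proposition \ref{limit}, every limit of the $Q_n$ lies in $\comb(P)$. It satisfies $|a|\ge1$, so it equals $Q$.
\end{proof}

\subsection{Changing the core}

\begin{prop}[necessity]\label{nec}
Let $f$ be simple and centralized, with an attracting cycle. If its core $P$ is not combinatorially rigid, then neither is $f$.
\end{prop}

\begin{proof}
Keep the notation of Subsection \ref{ss:core} for a basin puzzle. Let $Q_n\to Q$ be given by Proposition \ref{second}. Choose an exhausting sequence $\Gamma^{(k)}$, with corresponding sets $X^{(k)}\supset\partial U\cup\partial V$.

\smallskip
{\bf step 1}: \emph{the topological model.} Fix $k$. Apply Fact \ref{move} to the values of all free critical points. Use discs which miss $X^{(k)}$ and the closed pieces of depth $n_0$ about $\K$. This gives $\chi$ and centers $w_i'$.

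Let $V'=\bigcup Y_j(K_v)\subset U$, with $j\ge k$ so large that $V'$ misses the orbits of the $w_i'$, and that $X^{(k)}\cap V'$ consists of ends of external rays landing at vertices in $K$, together with those vertices. This is possible because vertices of type I are trivial fibers of the basin puzzle.

Let $\theta$ run through the angles of these rays. The points $x_P(\alpha(\theta))$ are not precritical, and $\lam(Q)=\lam(P)$. By Lemma \ref{stable}(2), we may pass to a subsequence of the $Q_n$ so that the rays $\alpha(\theta)$ have the same landing pattern for $Q_k$ as for $P$. By Lemma \ref{alpha}, the conjugacy
$$E_k=\varphi_{Q_k}^{-1}\circ\varphi_P\circ\eta\qquad\text{on }\overline V\setminus K$$
then extends continuously and injectively to these vertices, by $x_f(\theta)\mapsto x_{Q_k}(\alpha(\theta))$.

The set $X^{(k)}$ cuts $V'$ into Jordan domains. So there is an embedding $\phi_k$ of $\overline V$ which equals $E_k$ outside $V'$ and on $X^{(k)}\cap V'$. We choose it so that $\phi_k^{-1}$ is conformal near the postcritical set of $Q_k$. Define $F_0=f$ outside $U$, and
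$$F_0=\big(f^{\ell_v-1}|_{f(U_v)}\big)^{-1}\circ\phi_k^{-1}\circ Q_k\circ\phi_k\qquad\text{on }U_v.$$
Then $F_0=f$ outside $V'$ and on $X^{(k)}$.

Put $F=\chi\circ F_0$. Its return map on $U$ is $\phi_k^{-1}\circ Q_k\circ\phi_k$, and all its critical orbits land on superattracting cycles. Lemma \ref{realize}, with $\Pi=\emptyset$, gives $g_k$ and $\psi_k$. Since $\psi_k$ is injective over the Fatou set, it sends distinct centers in $\Gamma^{(k)}$ to distinct centers. Pass to a subsequence with $g_k\to g$. By Proposition \ref{limit}, $g\in\comb(f)$. By Proposition \ref{match}, $g$ is simple, and it is centralized since its attracting cycles are superattracting.

\smallskip
{\bf step 2}: \emph{locating the small Julia sets.} Put $C_k=\phi_k^{-1}(K(Q_k))\subset V'$ and $C_k'=\psi_k(C_k)$.

\begin{clm}\label{locate}
For large $k$ we have $\psi_k^{-1}(C_k')=C_k$. Moreover, the part of $C'_k$ with index $v$ accumulates only on $\tilde K_v$ as $k\to\infty$.
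\end{clm}

\begin{proof}[Proof of Claim \ref{locate}]
Let $x\in\partial B$ be a vertex of type I. Its limb is trivial, so two legs through nearby vertices $x_1,x_2\in\partial B$ separate $x$ from $K$. For large $k$ they separate $x$ from $V'$.

The map $\psi_k$ is conformal near the attracting cycles of $f$. So it sends the internal rays ending at $x,x_1,x_2$ to distinct internal rays of one Fatou component, and these land at distinct points. Hence the connected set $\psi_k^{-1}(\psi_k(x))$ misses the two legs, and so it misses $V'$. Since $\psi_k$ is injective over the Fatou set, it follows that for large $k$ the set $C_k'$ misses $\psi_k(\partial U)$ and the image of any fixed star of type I.

Let $w\in C_k'$. The connected set $\psi_k^{-1}(w)$ meets $C_k$ and misses $\partial U$. The same holds for all its images under the return map. So it never leaves $U$, and it lies in $C_k$.

Let $z$ be an accumulation point of the parts with index $v$. The set $C_k'$ misses the basins of $\infty$ and of the cycles continued from $f$, so $z\in J(g)$. The proof of Lemma \ref{short} provides admissible vertices of type II in $K_v$. Let $x_f(\theta)$ be one. These parts are connected and contain $x_{g_k}(\theta)$, which tends to $x_g(\theta)\in\tilde K_v$.

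If $z$ and $x_g(\theta)$ lay in different limbs of a Fatou component, two legs of type I of large ray period would separate them. These legs converge, so the corresponding legs of $g_k$ would cut $C_k'$, a contradiction. Hence $z\in\tilde K_v$.
\end{proof}

\smallskip
{\bf step 3}: \emph{identifying the renormalizations.} The thickened system $\g$ about $\tilde K$ persists as a polynomial-like system $\g_k$ of $g_k$. By Claim \ref{locate}, its domain contains $C_k'$ for large $k$.

The map $\psi_k\circ\phi_k^{-1}$ semiconjugates $Q_k$ to $\g_k$ near $K(Q_k)$. It is holomorphic near the superattracting cycles. So it is holomorphic on the interior of $K(Q_k)$, and it is injective there. As the degrees agree, the image of the interior is completely invariant under $\g_k$ and contains all its critical points. Hence $\g_k$ is hyperbolic and $K(\g_k)=C_k'$.

Choose uniformly quasiconformal straightenings $\eta_k$ of $\g_k$ to systems $Q_k'$, and put $\zeta_k=\eta_k\circ\psi_k\circ\phi_k^{-1}$. By Claim \ref{locate}, $\zeta_k^{-1}(K(Q_k'))=K(Q_k)$. The map $\zeta_k$ has degree one, being a limit of homeomorphisms. By Lemma \ref{glue}(1), after rotations, $\varphi_{Q_k'}^{-1}\circ\varphi_{Q_k}$ extends continuously by $\zeta_k$ on $K(Q_k)$.

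The extended map is holomorphic and injective off $J(Q_k)$, so its derivative there is locally square integrable. In a periodic plane, $J(Q_k)$ has zero area and bounds a John domain \cite{CJY}. Such boundaries are removable for continuous $W^{1,2}$ functions \cite{Jo}. Hence the extended map is holomorphic on the periodic planes, and on the others by the functional equation. It is $z+o(1)$ at $\infty$, so it is the identity.

Thus $Q_k'=Q_k$, and $\eta_k\circ\psi_k=\phi_k$ on $C_k$. A subsequence of the $\eta_k$ converges to a quasiconformal conjugacy $\eta_\infty$ from $\g$ to $Q$. Let $x_f(\theta)\in K$ be a vertex of one of our graphs. Then $\eta_k(x_{g_k}(\theta))=x_{Q_k}(\alpha(\theta))$ for large $k$. By Lemma \ref{stable}(1),
\begin{equation}\label{marked}
\eta_\infty(x_g(\theta))=x_Q(\alpha(\theta)).
\end{equation}

\smallskip
{\bf step 4}: \emph{conclusion.} Suppose that $\varphi_g^{-1}\circ\varphi_f$ has a quasiconformal extension $H$, and put $\xi=\eta_\infty\circ H\circ\eta^{-1}$. By \eqref{marked}, $\xi(x_P(\beta))=x_Q(\beta)$ for a backward invariant, hence dense, union of classes of angles $\beta$. So $\xi$ is a quasiconformal map near $K(P)$ with $\xi(K(P))=K(Q)$.

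In B\"ottcher coordinates, $\xi$ induces orientation-preserving homeomorphisms of the circles. By Lindel\"of's theorem, they preserve each of these finite classes. A non-trivial rotation of one class would move all its complementary arcs, and hence the other classes. So these homeomorphisms are the identity. A quasiconformal map with identity boundary values moves points a bounded hyperbolic distance. Lemma \ref{glue}(2) now gives $Q\in\qc(P)$, contrary to the choice of $Q$. Hence $g\in\comb(f)\setminus\qc(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A map without attracting cycles is simple and is its own core. Otherwise we may assume that $f$ is centralized. If $f$ is simple and its core is rigid, apply Proposition \ref{suff}. If $f$ is not simple, apply Theorem \ref{nonsimple}. If $f$ is simple and its core is not rigid, apply Proposition \ref{nec}.
\end{proof}

\section{Finitely Renormalizable Maps and the Role of the Core}\label{s:app}

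\begin{proof}[Proof of Corollary \ref{finite}]
By Theorem \ref{nonsimple}, it suffices to treat a simple $f$, which we may assume to be centralized. Let $p$ bound the periods of the small Julia sets in $J(f)$. Choose a puzzle by Lemma \ref{short} with $q=p!$. By Fact \ref{periodic}, every periodic nest has degree $1$. So the puzzle is regular and its renormalization is empty. Apply Proposition \ref{suff}.
\end{proof}

We need the following theorem of Shen and Yimin Wang \cite{SW}. Let $f_0$ be a hyperbolic postcritically finite polynomial whose Fatou components have pairwise disjoint closures. Consider the systems with connected Julia sets which have the same combinatorial type $(T,\sigma,d_v)$ as the return map to the critical Fatou components of $f_0$. Each of them is hybrid equivalent to a polynomial-like restriction, with the same return times, of some polynomial of the same degree as $f_0$.

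\begin{lem}[prescribing the core]\label{prescribe}
Let $2\le e<d$, and let $P\in\mathcal C_e$ have only repelling cycles. Then $P$ is the core of a simple $f\in\N_d$ with an attracting cycle.
\end{lem}

\begin{proof}
For $j\ge2$, consider $z^j(a-z)$ with $a>0$. Let $c_0,c_1,c_2,\dots$ be the orbit of its positive critical point. We have $c_3>c_0$ when $c_1$ is slightly larger than $c_0$, and $c_3=0$ when $c_1=a$. So for some $a$ we have $c_3=c_0<c_1$, and then $0<c_2<c_0$.

Each edge of the Hubbard tree $[0,c_1]$ eventually covers $[c_2,c_1]$, so no edge is periodic. If two Fatou components touched, two periodic ones would, and their internal rays would form a periodic edge. Hence the theorem above applies to this polynomial. It shows that every map in $\mathcal C_j$ is hybrid equivalent to a restriction, of period one, of a map in $\mathcal C_{j+1}$ whose remaining critical point is periodic.

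Use this for $j=e,\dots,d-1$, starting from $P$. We get $f\in\mathcal C_d$ with an invariant small Julia set $K$ of hybrid class $P$. The other $d-e$ critical points lie on distinct superattracting cycles. Parabolic cycles, Cremer cycles and boundaries of Siegel discs lie in the closure of the postcritical set. So an indifferent cycle would lie in the full set $K$, which is impossible. Thus $f\in\N_d$, and (S1) holds.

If $K$ met two limbs of a Fatou component, it would contain an arc of its boundary. It would then contain the whole boundary of a periodic component, and so that component itself. This is impossible. Hence $K$ meets the closure of each Fatou component in at most one point, which gives (S2). Also $K$ lies in one invariant fiber of a basin puzzle. This fiber has degree $e$, so it equals $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
The core of a cubic polynomial with an attracting cycle is empty or is a quadratic polynomial with only repelling cycles. By Lemma \ref{prescribe}, every such quadratic polynomial is the core of a simple cubic. MLC is equivalent to the combinatorial rigidity of all these quadratic polynomials \cite{Mc95,Sch}. So Theorem \ref{main} settles the case $d=3$.

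For $d\ge4$, take a cubic polynomial $P$ with only repelling cycles which is not combinatorially rigid \cite{Hen,IW}. By Lemma \ref{prescribe}, it is the core of a simple $f\in\N_d$ with an attracting cycle. By Theorem \ref{main}, $f$ is not combinatorially rigid.
\end{proof}

\end{document}
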